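\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bp}{\mathbf{p}}

\title{Approximately EFX and PO Allocations for Bivalued Chores\\ from One Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the allocation of indivisible chores when every cost is $1$ or $k$, for some $k>1$.
Lin, Wu and Zhou (IJCAI 2025) prove that a $(2-1/k)$-EFX and Pareto optimal (PO) allocation can be found in polynomial time.
Their proof, like the shorter one of Garg and Murhekar (AAAI 2026), relies on earlier market algorithms for an equilibrium that is EF1 in payments.
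We give a short proof that uses no outside result except K\H{o}nig's theorem.
The payments are read off a minimum vertex cover of one bipartite graph and never change, and two elementary loops produce the allocation.
The same starting point gives exact EFX and PO allocations for all $k\le 2$, which Lin, Wu and Zhou obtain for $k=2$.
\end{abstract}

\section{Introduction}

A basic problem in fair allocation is to divide a set $M$ of $m$ indivisible chores among a set $N$ of $n$ agents with additive costs.
Envy cannot always be avoided, so one asks that it disappear when the envious agent drops some chore (EF1) or, more strongly, whichever chore she drops (EFX).
One also wants the allocation to be Pareto optimal (PO), so that nobody can be relieved without burdening somebody else.

EF1 and PO can always be achieved together, as shown by Mahara~\cite{Mahara}.
In contrast, He and Tao~\cite{HT} show that EFX allocations need not exist.
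They also show that EFX can be incompatible with PO in \emph{bi-valued} instances, where every cost is $1$ or $k$.
Some approximation is therefore necessary.
For bi-valued instances, Garg et al.~\cite{GMQ25} obtain $3$-EFX and PO allocations.
Lin et al.~\cite{LWZ} lower the ratio to $2-1/k$, and to $1$ when $k=2$.
The simplest derivation of the ratio $2-1/k$ that we know of is by Garg and Murhekar~\cite{GM}, as an application of their general framework of chore swaps.

Both derivations start from a market equilibrium that has payments in $\{1,k\}$ and is EF1 in payments (pEF1), and both take this equilibrium from earlier work~\cite{EPS,GMQ22,WZZ}.
Much of the difficulty lies in that step.
The construction used in~\cite{LWZ}, for example, balances the chores along alternating paths and arranges the agents in a hierarchy of groups.
It then raises payments one group at a time, and needs a three-agent transfer when a raised agent becomes the least earner.

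\subsection{Our Results and Techniques}

We prove the main theorem of~\cite{LWZ} from scratch, including the construction of the equilibrium.
As in the conference version of that paper, we obtain fractional Pareto optimality (fPO), which implies PO.

\medskip
\noindent
{\bf Result 1} (Theorem~\ref{thm:main}){\bf .}
{\em For every $k>1$, a $(2-1/k)$-EFX and fPO allocation of any $\{1,k\}$-instance can be computed in polynomial time.}
\medskip

The key observation is that the payments can be fixed before fairness is considered.
\emph{Any} equilibrium (in the sense of Definition~\ref{def:eq}) whose bundle sizes differ by at most one already has suitable payments.
The proof has three steps.
\begin{enumerate}
    \item A maximum matching and a minimum vertex cover give such a balanced equilibrium (Lemma~\ref{lem:balanced}).
    \item Moving chores of payment $k$ directly from the biggest earner to the least earner makes it pEF1, and no chore moves twice (Lemma~\ref{lem:level}).
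    \item At most $n$ swaps, in any order, make it $(2-1/k)$-EFX (Lemma~\ref{lem:swap}).
\end{enumerate}
The first two steps replace the market algorithms of~\cite{EPS,GMQ22,WZZ} and are the main simplification.

Several ingredients are borrowed.
Balanced equilibria for bi-valued chores are computed by Garg et al.~\cite{GMQ23,GMQ25}, who use them for three agents and for $m\le 2n$.
Our contribution is to derive one from a vertex cover and to pass from it to pEF1 at fixed payments.
The swap in the third step is due to Garg et al.~\cite{GMQ25}.
Its use after pEF1, with the resulting cost bounded by about twice that of the cheapest bundle, follows~\cite{LWZ,GM}.
We shorten the analysis by tracking one non-decreasing quantity per agent.
This replaces the invariants for two changing groups of agents in~\cite{LWZ}, and it avoids the picking phase and the prescribed order of swaps in~\cite{GM}.

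\smallskip

The balanced equilibrium also gives the second theorem of~\cite{LWZ}, for a larger range of $k$.

\medskip
\noindent
{\bf Result 2} (Theorem~\ref{thm:small}){\bf .}
{\em For $1<k\le 2$, a balanced, EFX and fPO allocation of any $\{1,k\}$-instance can be computed in polynomial time.}
\medskip

The proof for $k=2$ in~\cite{LWZ} examines the execution history of the algorithm of~\cite{WZZ}.
We use one of its two operations, the exchange of one chore for another, and do not need pEF1 at all.

\subsection{Other Related Work}

\paragraph{Equilibria and Balanced Allocations.}
Obtaining EF1 and PO through an equilibrium that is EF1 in prices is an idea of Barman et al.~\cite{BKV}.
Matching items to copies of agents is a standard device.
Kawase and Mahara~\cite{KM} use a weighted version of it to find fair and efficient balanced allocations of personalized bi-valued goods.

\paragraph{Exact EFX for Two Cost Values.}
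EFX and PO allocations of bi-valued chores exist for three agents~\cite{GMQ23} and for $m\le 2n$~\cite{GMQ25}.
Without the requirement of PO, He and Tao~\cite{HT} obtain EFX for four agents, and note that a variant of round-robin gives EFX for $k\le2$.
When one of the two values is zero, Tao et al.~\cite{TWYZ} compute EFX and PO allocations.
Like~\cite{LWZ}, we treat positive costs.

\section{Preliminary}

Fix a real number $k>1$.
In a \emph{$\{1,k\}$-instance}, each agent $i\in N$ has a cost $c_i(e)\in\{1,k\}$ for each item (chore) $e\in M$.
Every function on items is extended additively to sets of items, and $X-e$ stands for $X\setminus\{e\}$.
An \emph{allocation} $\bX=(X_1,\dots,X_n)$ is a partition of $M$ into possibly empty bundles.
Let $q=\lfloor m/n\rfloor$.
The allocation is \emph{balanced} if every bundle has $q$ or $q+1$ items.

\begin{definition}[$\beta$-EFX]
An allocation $\bX$ is $\beta$-EFX if $c_i(X_i-e)\le\beta\cdot c_i(X_j)$ for all $i,j\in N$ and $e\in X_i$.
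We write EFX for $1$-EFX.
\end{definition}

\begin{definition}[PO and fPO]
An allocation is PO if no other allocation lowers the cost of some agent while increasing the cost of none.
It is fPO if no fractional allocation does so, where a fraction of an item incurs the same fraction of its cost.
\end{definition}

\paragraph{Fisher Market.}
These notions are unaffected when an agent's cost function is multiplied by a positive constant.
We use this freedom to write market equilibria in the following form.

\begin{definition}[Equilibrium]\label{def:eq}
Declare some of the agents \emph{raised}.
Let $d_i=k\cdot c_i$ if $i$ is raised, and $d_i=c_i$ otherwise.
Give each item a \emph{payment} $p(e)\in\{1,k\}$.
Then $(\bX,\bp)$ is an \emph{equilibrium} if
\[
    d_i(e)\ge p(e)\quad\text{for all $i\in N$ and $e\in M$,}\qquad\text{with equality when } e\in X_i .
\]
\end{definition}

An item is \emph{low} if its payment is $1$ and \emph{high} if its payment is $k$.
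The \emph{earning} of agent $i$ is $p(X_i)=d_i(X_i)$.
We choose the raised agents and the payments only once.
After that, giving an item $e$ to agent $i$ preserves the equilibrium whenever $d_i(e)=p(e)$.

\begin{lemma}\label{lem:basic}
Every equilibrium $(\bX,\bp)$ has the following properties.
\begin{enumerate}
    \item[(a)] The allocation $\bX$ is fPO.
    \item[(b)] If $e$ is high and $i$ is unraised, then $d_i(e)=p(e)$.
    \item[(c)] If $d_i(e)<k$, then $d_i(e)=p(e)=1$, and both $i$ and the holder of $e$ are unraised.
\end{enumerate}
\end{lemma}
\begin{proof}
Under the functions $d_i$, the total cost of $\bX$ is $p(M)$, and that of any fractional allocation is at least $p(M)$.
A Pareto improvement would lower this total, which proves (a).
For (b), we have $k=p(e)\le d_i(e)\le k$.
For (c), the only possible cost below $k$ is $1$, so $d_i(e)=p(e)=1$.
The holder $j$ of $e$ then has $d_j(e)=1$ as well, whereas all costs of a raised agent are at least $k$.
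\end{proof}

\begin{definition}[pEF1]
An equilibrium with least earning $z$ is pEF1 if $p(X_i-h)\le z$ whenever $h$ is an item of largest payment in a non-empty bundle $X_i$.
\end{definition}

\section{\texorpdfstring{$(2-1/k)$}{(2-1/k)}-EFX and PO Allocations for All \texorpdfstring{$k>1$}{k>1}}

We first compute a balanced equilibrium and then reallocate items at fixed payments.

\subsection{Computation of a Balanced Equilibrium}

K\H{o}nig's theorem states that in a bipartite graph, a maximum matching $F$ and a minimum vertex cover $C$ have the same size.
Both can be computed in polynomial time; see~\cite[Chapter~16]{Schrijver}.
Since $C$ meets each of the $|C|$ disjoint edges of $F$, it consists of exactly one endpoint of each of them.

\begin{lemma}\label{lem:balanced}
A balanced equilibrium can be computed in polynomial time.
\end{lemma}
\begin{proof}
Give each agent $q$ or $q+1$ \emph{slots}, with $m$ slots in total.
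Join each slot of agent $i$ to every item $e$ with $c_i(e)=1$, and compute $F$ and $C$ for this graph.
Put one item in each slot, following $F$ for the matched items and arbitrarily for the rest.
This gives a balanced allocation.
Let the items in $C$ be low and the others high.
Raise an agent if and only if she has no slot outside $C$.

The inequality $d_i(e)\ge p(e)$ can fail only if $i$ is unraised, $c_i(e)=1$ and $e\notin C$.
But then $e$ is adjacent to a slot of $i$ outside $C$, which is impossible as $C$ is a cover.

It remains to check that $d_i(e)\le p(e)$ when $e$ is placed in a slot $s$ of $i$.
\begin{itemize}
    \item If $e\in C$, then $se\in F$ and $s\notin C$. So $i$ is unraised and $d_i(e)=c_i(e)=1$.
    \item If $e\notin C$, then $p(e)=k$, and the claim is clear if $i$ is unraised. If $i$ is raised, then $s\in C$, so $se\in F$ and $d_i(e)=k\cdot 1$. \qedhere
\end{itemize}
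\end{proof}

\subsection{The Reallocation Algorithm}

\paragraph{High Level Idea.}
The first phase of Algorithm~\ref{alg:main} moves high items until all earnings are within $k$ of each other.
A raised agent may be unable to accept such an item.
However, in a balanced equilibrium she is already within $k$ of the largest earning, so she is never asked to.

A gap of $k$ is harmless if all earnings are at least $k$.
Otherwise we run a second phase, guided by the quantity
\[
    \mu_i=\min\{k,\ d_i(X_1),\ \dots,\ d_i(X_n)\},
\]
which always refers to the current allocation.
We call agent $i$ \emph{content} if $|X_i|\le 1$ or $d_i(X_i)\le 2\mu_i$.
The cap at $k$ ensures that forming a bundle from a single high item cannot lower $\mu_i$.

\begin{algorithm}[htbp]
\caption{Reallocation at fixed payments}\label{alg:main}
\KwIn{A balanced equilibrium $(\bX,\bp)$}
\tcp{Phase 1}
\While{two earnings differ by more than $k$}{
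    move a high item from an agent of largest earning to an agent of least earning\;
}
\tcp{Phase 2}
\If{the least earning is less than $k$}{
    \While{some agent $i$ is not content}{
        let $h$ be an item of largest payment in $X_i$, and let $j\in N$ minimize $d_i(X_j)$\;
        swap: $X_i\gets (X_i-h)\cup X_j$ and $X_j\gets\{h\}$\;
    }
}
\KwOut{$\bX$}
\end{algorithm}

\subsection{Invariants and Analysis}

\begin{lemma}\label{lem:level}
Phase 1 is well defined and ends after at most $m$ moves with a pEF1 equilibrium.
\end{lemma}
\begin{proof}
Let $z$ and $Z$ denote the current least and largest earnings.
Initially $z\ge q$ and $Z\le k(q+1)$.
A move replaces two earnings $z$ and $Z$ by $z+k$ and $Z-k$, which lie between them.
Hence $z$ never decreases and $Z$ never increases.
We have three invariants.
\begin{enumerate}
    \item[(i)] \emph{A bundle with no high item earns at most $z+1$.}
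    Low items never move, so it has at most $q+1\le z+1$ items.
    \item[(ii)] \emph{A raised agent earns at least $Z-k$.}
    She starts with at least $kq$, and her earning drops, by $k$, only when it is the largest.
    \item[(iii)] \emph{An agent who has received an item in a move earns at most $z+k$.}
    Her earning grows, by $k$, only when it is the least.
\end{enumerate}
Suppose that $Z>z+k$.
By (i), the giver has a high item.
By (ii), the receiver is unraised, so the move preserves the equilibrium by Lemma~\ref{lem:basic}(b).
By (iii), the giver has never been a receiver, so no item moves twice.

At the end $Z\le z+k$, so removing a high item from a bundle leaves at most $z$.
By (i), the same is true of removing any item from a bundle with no high item.
\end{proof}

\begin{lemma}\label{lem:swap}
From a pEF1 equilibrium with least earning $z<k$, Phase 2 ends after at most $n$ swaps with an equilibrium in which every agent is content.
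\end{lemma}
\begin{proof}
We show by induction that each swap preserves the equilibrium, lowers $\mu_a$ for no agent $a$, and makes both participants content.
It follows that content agents stay content, so there are at most $n$ swaps.

At the start, $\mu_a\ge z$ for all $a$, because $d_a\ge p$ and $k>z$.
Consider a swap made by agent $i$.
Since she is not content, she has at least two items and has taken part in no earlier swap.
Thus pEF1 gives
\begin{equation}\label{eq:rest}
    1\le p(X_i-h)\le z\le\mu_i .
\end{equation}
As $p(X_i)>2\mu_i$, we get $p(h)>\mu_i\ge1$.
So $h$ is high and $1\le\mu_i<k$.
In particular, $\mu_i=d_i(X_j)$ and $j\ne i$.

Hence $X_j$ is non-empty, and $d_i(e)<k$ for all $e\in X_j$.
By Lemma~\ref{lem:basic}(c), agent $i$ can take these items and agent $j$ is unraised.
By Lemma~\ref{lem:basic}(b), agent $j$ can take $h$.
So the equilibrium is preserved.

One new bundle contains the old $X_j$, and the other costs $d_a(h)\ge k$ to every agent $a$.
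So no $\mu_a$ decreases.
Finally, $j$ now has one item, and by~\eqref{eq:rest} the new cost of $i$ is at most $\mu_i+\mu_i$.
So both are content.
\end{proof}

\begin{theorem}\label{thm:main}
For every $k>1$, a $(2-1/k)$-EFX and fPO allocation of any $\{1,k\}$-instance can be computed in polynomial time.
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg:main} on the equilibrium of Lemma~\ref{lem:balanced}.
By Lemmas~\ref{lem:level} and~\ref{lem:swap}, it makes at most $m+n$ reallocations and ends with an equilibrium, so the output is fPO.
Let $z$ be the least earning after Phase 1, and fix $i,j\in N$ and $e\in X_i$.
We may assume that $|X_i|\ge2$.

If $z\ge k$, then Phase 2 is skipped, and
\[
    d_i(X_i-e)\le z+k-1\le(2-1/k)\cdot z\le(2-1/k)\cdot d_i(X_j).
\]
If $z<k$, then $i$ is content, and $\mu_i\le k$ gives
\[
    d_i(X_i-e)\le 2\mu_i-1\le(2-1/k)\cdot\mu_i\le(2-1/k)\cdot d_i(X_j).
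\]
Since $d_i$ is a positive multiple of $c_i$, the allocation is $(2-1/k)$-EFX.
\end{proof}

\section{EFX and PO Allocations for \texorpdfstring{$k\le 2$}{k at most 2}}

For $k\le2$ neither phase is needed.
We keep the bundle sizes of the balanced equilibrium and only exchange single items.

\begin{theorem}\label{thm:small}
For $1<k\le2$, a balanced, EFX and fPO allocation of any $\{1,k\}$-instance can be computed in polynomial time.
\end{theorem}
\begin{proof}
Start from the equilibrium of Lemma~\ref{lem:balanced}.
Suppose that EFX fails, so that $d_i(X_i-e)>d_i(X_j)$ for some $i,j\in N$ and $e\in X_i$.
Since $|X_i-e|\le|X_j|$, there are items $h\in X_i$ and $f\in X_j$ with $d_i(f)<d_i(h)=p(h)$.
Thus $h$ is high and $d_i(f)<k$.
By Lemma~\ref{lem:basic}(c), we have $d_i(f)=p(f)=1$ and $j$ is unraised.
With Lemma~\ref{lem:basic}(b), this shows that exchanging $h$ and $f$ gives another balanced equilibrium.
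We repeat this until the allocation is EFX.

To count the exchanges, let $w$ give weight $1$ to low items and weight $2$ to high items.
For every bundle $X$,
\[
    p(X)=(2-k)\cdot|X|+(k-1)\cdot w(X),
\]
which is a convex combination because $1<k\le 2$.
Before an exchange we have
\[
    p(X_i)-1\ge d_i(X_i-e)>d_i(X_j)\ge p(X_j).
\]
So $p(X_i)-p(X_j)>1$, while $|X_i|-|X_j|\le1$.
Hence the integer $w(X_i)-w(X_j)$ is at least $2$.
The exchange moves one unit of weight from $X_i$ to $X_j$, so it strictly lowers the integer $\sum_{a\in N}w(X_a)^2$.
This sum is at most $4m^2$, which bounds the number of exchanges.
The final allocation is fPO by Lemma~\ref{lem:basic}(a).
\end{proof}

\section{Conclusion and Open Problems}

For bi-valued chores, one vertex cover supplies payments that support a pEF1 allocation, a $(2-1/k)$-EFX allocation and, for $k\le2$, an EFX allocation.
This gives short, self-contained proofs of both theorems of Lin et al.~\cite{LWZ}.
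Our argument does not determine the best ratio compatible with PO for $k>2$.
For every $k>3$, He and Tao~\cite{HT} give a four-agent instance with no EFX and PO allocation, so it is natural to ask whether such allocations always exist for $2<k\le3$.

\end{document}
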